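# A short proof of Ludwig's theorems on the moduli space of spin curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $g\ge4$, Ludwig proved that pluricanonical forms on the smooth locus of the moduli space $\overline S_g$ of spin curves extend to any resolution, and she determined the singular and non-canonical loci. We give a short proof of these results that does not use the Harris–Mumford classification of automorphisms of small age. The main observation is that squaring an element of age less than $1$ lowers its age, unless all its eigenvalues have argument in $[0,\pi)$. Automorphisms of curves with the latter property are easy to determine.

## 1. Introduction

We work over $\mathbb C$ and fix $g\ge4$. Let $\overline S_g$ be Cornalba's moduli space of spin curves [Co]. It is normal and projective, and the forgetful map $\pi:\overline S_g\to\overline M_g$ is finite.

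A spin curve is a triple $\xi=(X,L,b)$. The curve $X$ is obtained from a stable curve $C$ by inserting a line at certain nodes, called *exceptional*. The line bundle $L$ has degree $1$ on these lines, and $b$ identifies $(L|_{\widetilde X})^{2}$ with $\omega_{\widetilde X}$. Here $\widetilde X\subset X$ is the partial normalisation of $C$ at the exceptional nodes. Let $\Sigma$ be the graph whose vertices are the connected components of $\widetilde X$ and whose edges are the exceptional nodes.

A *tail* is an irreducible component of $C$ of arithmetic genus $1$ that meets the rest of $C$ in a single node, its *tail node*. Its *tail involution* is $-1$ on the tail and the identity elsewhere.

The main theorem of Ludwig's paper [L] is the following.

**Theorem A.** *Let $\widetilde S_g\to\overline S_g$ be a resolution of singularities. Every pluricanonical form on $\overline S_g^{\rm reg}$ extends holomorphically to $\widetilde S_g$. Thus for every $k\ge1$,*
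$$H^0(\overline S_g^{\rm reg},kK)\cong H^0(\widetilde S_g,kK).$$

We also prove her two local theorems.

**Theorem B.** *The point $[\xi]$ is a non-canonical singularity if and only if $C$ has a smooth tail $E$ with $j(E)=0$ and $L|_E\cong\mathcal O_E$.*

**Theorem C.** *The point $[\xi]$ is smooth if and only if $\Sigma$ becomes a tree when its loops are removed, and the group of automorphisms of $C$ that lift to $\xi$ is generated by tail involutions.*

### Previous proofs

Harris and Mumford [HM] proved the analogue of Theorem A for $\overline M_g$. Ludwig's proof builds on theirs and has two parts.

The local part classifies the automorphisms of age less than $1$. It imports the Harris–Mumford list of such automorphisms of smooth curves, and several of their boundary computations. A chain of ten propositions then deforms the spin curve and eliminates exchanged nodes, permuted components, elliptic ladders, hyperelliptic tails and tails of order four.

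The global part uses the explicit Harris–Mumford neighbourhood of a family of elliptic tails and their generalised Reid–Tai criterion.

The treatments of Prym and level curves [FL, CF] follow the same route, and the recent extension to pointed spin curves [FV] relies on [L]. Two later works simplify parts of the method in other settings.

* For $\overline M_{3,n}$, de Preter [dP] replaces the explicit neighbourhood by a test curve and a refined Reid–Tai criterion of Chen, Costantini and Möller [CCM]. His local part still uses the Harris–Mumford list and a case analysis.
* Farkas [F, Proposition 3.1] gives a short proof that a nontrivial automorphism of a smooth curve of genus $h$ has age at least $(h-2)/2$. This leaves the components of genus $h\le3$, where the boundary case analysis takes place.

### What is new

The new contribution is the local argument of Section 3. A squaring reduction and one lemma on smooth pointed curves replace both the Harris–Mumford list and Ludwig's case analysis. No automorphism is deformed, and no table of ages is needed.

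For the global part I adapt the idea of [dP, CCM] and prove the estimate it requires. The result of Section 3 is precise enough that this one estimate works at every point, so the generalised criterion of [HM] is not needed either.

The chart $W$ of Section 2 is Ludwig's, and is derived here again. The remark on cyclically permuted summands in Section 3 is from [HM]. Using the integral structure of $H^1$ to constrain ages goes back to Tai [T]; see also [KL].

Besides textbook facts, the proof of Theorem A uses only the deformation theory recalled in Section 2 and the standard divisor class formulas recalled in Section 4. It uses no result of [L] and no age estimate from [HM].

## 2. The local model

Put $\mathbf e(x)=e^{2\pi ix}$ and $\rho=\mathbf e(1/3)$. If a linear map of finite order has eigenvalues $\mathbf e(x_i)$ with $0\le x_i<1$, we call the $x_i$ its *exponents* and $\sum x_i$ its *age*. The map is

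* a *reflection* if exactly one exponent is nonzero;
* *junior* if its age lies strictly between $0$ and $1$;
* *narrow* if all its exponents are less than $1/2$.

For actions on deformation spaces, exponents always refer to pullback of linear functions.

### Deformation theory

**Stable curves** [ACG, Ch. XI]. For a component $Y$ of the normalisation of $C$, let $D\subset Y$ be the preimage of the nodes, and put
$$Q_Y=H^0(Y,\omega_Y^{2}(D)).$$
The Kuranishi space of $C$ is a neighbourhood of $0$ in a representation $V_C$ of $\operatorname{Aut}C$, with
$$V_C^*=\bigoplus_Y Q_Y\ \oplus\bigoplus_{e\text{ node}}\mathbb C\,t_e .$$
Automorphisms act on the first sum by pullback of differentials. The node $e$ persists along $t_e=0$. The coordinate $t_e$ transforms as the product of cotangent vectors to the two branches at $e$.

**Spin curves** [Co; CCC, §§2.3 and 3]. Every separating node is exceptional. Let $A=\operatorname{Aut}(\xi)/\{\pm1\}$, where $\pm1$ acts on the fibres of $L$.

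* **(S1)** The Kuranishi space $V$ of $\xi$ is obtained from $V_C$ by putting $t_e=\tau_e^2$ at exceptional nodes and $t_e=\tau_e$ at the others. The group $A$ acts linearly on $V$, compatibly with $A\to\operatorname{Aut}C$. Near $[\xi]$, the space $\overline S_g$ is $V/A$. The stabiliser of a point near $0$ is the automorphism group, modulo $\pm1$, of the corresponding spin curve.
* **(S2)** The kernel $A_0$ of $A\to\operatorname{Aut}C$ consists of the assignments of signs to the vertices of $\Sigma$, modulo a common sign. Such an assignment multiplies $\tau_e$, for $e$ exceptional, by the product of the signs at the ends of $e$.
* **(S3)** Two spin structures on $X$ are isomorphic over $C$ if and only if their line bundles are isomorphic on $\widetilde X$. Hence an automorphism of $C$ lifts to $\xi$ if and only if it preserves the set of exceptional nodes and the class of $L|_{\widetilde X}$.

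### Removing reflections

Let $\Delta_0,\dots,\Delta_{\lfloor g/2\rfloor}$ be the boundary divisors of $\overline M_g$. We recall a classical dimension count.

**Lemma 1.** *Curves with nontrivial automorphisms have codimension at least $2$ in $M_g$. The general curve of $\Delta_i$ has no nontrivial automorphism, apart from the tail involution when $i=1$.*

*Proof.* Suppose an automorphism of prime order $p$ has $\phi$ fixed points and quotient of genus $h'$. Riemann–Hurwitz gives
$$2g-2+\phi=p(2h'-2+\phi)\ge2(2h'-2+\phi).$$
Such curves therefore depend on $3h'-3+\phi\le2g-1$ parameters, so they have codimension at least $g-2$.

The same count shows that a general curve of genus $g-1\ge3$ has no nontrivial automorphism. This settles $\Delta_0$. A general curve of $\Delta_i$, $i\ge1$, consists of two non-isomorphic general pointed curves. Such a pointed curve has automorphism group $\{\pm1\}$ in genus $1$ and trivial group in higher genus. ∎

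In particular, $A$ acts faithfully on $V$, and $\operatorname{Aut}C$ acts faithfully on $V_C$. Let $H\subset A$ be the normal subgroup generated by reflections. Put $W=V/H$ and $G=A/H$, so that $\overline S_g$ is locally $W/G$.

**Lemma 2.** *The quotient $W$ is a vector space, and $G$ acts on it linearly and without reflections. We have $W^*=\bigoplus_YQ_Y\oplus\bigoplus_e\mathbb C u_e$, where*
$$u_e=\begin{cases}t_e^2&\text{if $e$ is a tail node},\\ \sqrt{t_e}&\text{if $e$ is exceptional and nonseparating},\\ t_e&\text{otherwise.}\end{cases}\tag{1}$$
*The only branch divisor of $\pi$ is $\Delta_0$, and the ramification indices over it are at most $2$.*

*Proof.* By Lemma 1, (S1) and (S2), the fixed hyperplane of a reflection lies in the boundary. It is therefore $\{\tau_e=0\}$ for some $e$.

The pointwise stabiliser of this hyperplane is the stabiliser of a general point on it, which is a spin curve over a general curve of some $\Delta_i$. By Lemma 1, (S2) and (S3), its order $r_e$ is $1$ for a nonseparating node, $4$ for a tail node, and $2$ for any other separating node. Here we use that $-1$ preserves every $2$-torsion line bundle on an elliptic curve.

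This stabiliser multiplies $\tau_e$ by the $r_e$-th roots of unity and fixes the other coordinates. So $H=\prod_e\mu_{r_e}$, and $u_e=\tau_e^{r_e}$ gives (1).

Suppose $\gamma\in A$ fixes a hyperplane of $W$ pointwise. On a component of its preimage in $V$, $\gamma$ agrees with some $h\in H$. Then $h^{-1}\gamma$ is a reflection or the identity, so $\gamma\in H$. Thus $G$ has no reflections.

By Lemma 1, no branch divisor of $\pi$ meets $M_g$. At a general point of $\Delta_i$, the space $\overline M_g$ has transverse coordinate $t_e^2$ if $i=1$ and $t_e$ otherwise. Above this point $G$ is trivial, and $\overline S_g$ has transverse coordinate $u_e$. The last assertion now follows from (1). ∎

### The action on a tail

Suppose $\gamma\in A$ preserves a tail $E$ with tail node $e$, and acts by $\zeta$ on the cotangent line of $E$ at $e$. Then $\zeta^4=1$ or $\zeta^6=1$, so
$$\zeta^2\in\{1,-1,\rho,\rho^2\}.\tag{2}$$

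* If $E$ is smooth, then $Q_E$ is spanned by the square $z_E$ of a holomorphic $1$-form. Hence $\gamma^*z_E=\zeta^2z_E$.
* If $E$ is nodal, its space $Q$ is zero. On $E$, $\gamma$ is the identity or the involution exchanging the two branches at the inner node. So $\zeta^2=1$, and the coordinate $t$ of the inner node is fixed.
* In either case, if $\gamma$ is the identity on the other component through $e$, then $\gamma^*t_e=\zeta t_e$ and $\gamma^*u_e=\zeta^2u_e$.

## 3. The junior elements

Call $\gamma\in A$ a *tail rotation* if it preserves a smooth tail $E$ with tail node $e$, multiplies both $z_E$ and $u_e$ by $\rho$, and has no other nonzero exponent on $W$. A tail rotation has age $2/3$ and acts on $E$ with order $3$ or $6$.

**Proposition 3.** *Every element of $A$ that is junior on $W$ is a tail rotation.*

We need one lemma on smooth curves.

**Lemma 4.** *Let $Y$ be a smooth connected projective curve of genus $h$, and let $D\subset Y$ be a set of $d$ points with $2h-2+d>0$. Let $\sigma\ne1$ be an automorphism of $Y$ preserving $D$. Suppose that $D$ consists of $o$ orbits, each of size at most $2$. If $\sigma$ is narrow and has age less than $1$ on $Q=H^0(\omega_Y^2(D))$, then $h+o\le2$.*

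*Proof.* **Suppose $\sigma^2=1$.** Being narrow, $\sigma$ acts trivially on $Q$. Let $Y/\sigma$ have genus $h'$. Then $\sigma$ has $2h+2-4h'$ fixed points, and it exchanges $d-o$ pairs in $D$. The invariant elements of $Q$ are the quadratic differentials on $Y/\sigma$ with at most simple poles at the images of these fixed points and pairs. By Riemann–Roch,
$$3h-3+d=3h'-3+(2h+2-4h')+(d-o).$$
Hence $h+o=2-h'\le2$.

From now on assume $\sigma^2\ne1$. Since $\sigma^2$ fixes $D$ pointwise, this excludes $h=0$.

**Suppose $h=1$.** Let $\eta$ be a nonzero holomorphic $1$-form, with $\sigma^*\eta=\zeta\eta$. Since $\sigma^2\neq1$ has a fixed point, $\zeta$ has order $3$, $4$ or $6$. We have $Q=\eta\cdot H^0(\omega_Y(D))$. Taking residues maps $H^0(\omega_Y(D))$ equivariantly onto the space of functions on $D$ with sum zero.

If $o\ge2$, there is a nonzero invariant function of this kind, so $\zeta$ is an eigenvalue on $Q$. So is $\zeta^2$, with eigenvector $\eta^2$. Narrowness forces $\zeta=\mathbf e(1/6)$. Then $\sigma$ has only one fixed point, so it exchanges two points of $D$. This gives an anti-invariant function, and hence the eigenvalue $-\zeta=\mathbf e(2/3)$ on $Q$, a contradiction. Thus $o=1$.

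**Suppose $h\ge2$.** We derive a contradiction. Take an eigenbasis $\eta_1,\dots,\eta_h$ of $H^0(\omega_Y)$. Every product $\eta_i\eta_j$ is an eigenvector in $Q$. Narrowness applied to $\eta_i^2$ shows that
$$\sigma^*\eta_i=\epsilon_i\,\mathbf e(x_i)\,\eta_i,\qquad \epsilon_i=\pm1,\quad 0\le x_i<\tfrac14 .$$
Applied to $\eta_i\eta_j$, it shows that all $\epsilon_i$ equal one sign $\epsilon$.

The automorphism $T=\epsilon\sigma^*$ of $H^1(Y,\mathbb Z)$ has eigenvalues $\mathbf e(\pm x_i)$. So the integer matrix $T+T^{-1}-1$ has eigenvalues $2\cos(2\pi x_i)-1\in(-1,1]$. The product of its nonzero eigenvalues is a nonzero integer, so each of them equals $1$. Thus each $x_i$ is $0$ or $1/6$.

Let $m$ of the $x_i$ equal $1/6$. The Lefschetz formula gives
$$\#\operatorname{Fix}(\sigma)=2-\epsilon(2h-m),\qquad \#\operatorname{Fix}(\sigma^2)=2-2h+3m .$$
If $\epsilon=1$, nonnegativity of the first number gives $m\ge2h-2$. If $\epsilon=-1$, the inclusion $\operatorname{Fix}(\sigma)\subset\operatorname{Fix}(\sigma^2)$ gives $m\ge h$. In both cases $m\ge2$, say $x_1=x_2=1/6$.

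The differentials $\eta_1^2,\eta_1\eta_2,\eta_2^2$ are linearly independent, because $\eta_1/\eta_2$ is nonconstant. Each has exponent $1/3$. So the age is at least $1$, a contradiction. ∎

*Proof of Proposition 3.* All exponents below are taken on $W$.

**Step 1: narrow elements.** Let $\gamma$ be junior and narrow, and let $\sigma$ be its image in $\operatorname{Aut}C$.

A narrow map cannot cyclically permute $m\ge2$ nonzero summands of a direct sum. Indeed, its eigenvalues on their sum would be stable under multiplication by $\mathbf e(1/m)$, so some exponent would be at least $1-1/m$. Applying this to the lines $\mathbb Cu_e$ shows that $\sigma$ fixes every node.

It also preserves every component. If $\sigma(C_1)=C_2\ne C_1$, then every node on either component, being fixed, lies on both. So $C=C_1\cup C_2$, and $\sigma$ exchanges the two spaces $Q_Y$, which must be zero. Then $C$ consists of two lines meeting in three points and has genus $2$, a contradiction.

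Suppose $\sigma$ is nontrivial on a normalised component $(Y,D)$. Each orbit in $D$ is a fixed point or the pair of branches of one node. Lemma 4 gives $h+o\le2$. If $C$ were irreducible, we would have $g\le h+o\le2$. So some $p\in D$ lies over a node joining $Y$ to another component, and $p$ is fixed. Either $h=1$ and $D=\{p\}$, or $h=0$ and $D=\{p,q,\sigma q\}$ with $q$ and $\sigma q$ glued. In both cases the component is a tail.

Thus $\sigma$ is the identity outside the tails. It fixes $t_e$ whenever $e$ is not a tail node. For these nodes (1) gives $\gamma^*u_e=\pm u_e$, and narrowness forces the sign $+$.

No two tails meet, since $g>2$. So each smooth tail contributes its eigenvalue $\zeta^2$ twice, on $z_E$ and $u_e$, and all other eigenvalues are $1$. By (2) and narrowness, $\zeta^2\in\{1,\rho\}$. Since $\gamma$ is junior, $\zeta^2=\rho$ for exactly one tail. Hence $\gamma$ is a tail rotation.

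**Step 2: squaring.** Suppose the proposition fails, and let $\gamma$ be a counterexample of least age $a$. By Step 1 it has an exponent at least $1/2$. Since $a<1$, it has exactly one. Therefore
$$\operatorname{age}(\gamma^2)=2a-1<a .$$
If $\gamma^2$ acted trivially, $\gamma$ would be a reflection, contrary to Lemma 2. So $\gamma^2$ is junior. By minimality it is a tail rotation, say for the tail $E$ with node $e$. In particular $a=5/6$.

The element $\gamma$ preserves the $\rho$-eigenspace $\langle z_E,u_e\rangle$ of $\gamma^2$, so it preserves $E$ and $e$. Its exponents on $z_E$ and $u_e$ lie in $\{1/6,2/3\}$. By (2), the exponent on $z_E$ is $2/3$. As $a=5/6$, the exponents of $\gamma$ are
$$\left(\tfrac23,\tfrac16,0,\dots,0\right).$$
Then $\gamma^3$ is a reflection, contrary to Lemma 2. ∎

## 4. Proof of Theorem A

Let $\omega$ be a $k$-canonical form on $\overline S_g^{\rm reg}$. It is a section of the reflexive sheaf $\mathcal O(kK)$ on $\overline S_g$, and is algebraic by GAGA. We work on a connected component where $\omega\ne0$. Both moduli spaces have quotient singularities, so their Weil divisors are $\mathbb Q$-Cartier.

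We use two standard formulas ([HM, §2]; [HMo, Ch. 3]). Put $\delta_1=\frac12[\Delta_1]$ and $\delta_i=[\Delta_i]$ for $i\neq1$. First, Grothendieck–Riemann–Roch gives
$$K_{\overline M_g}=13\lambda-2\delta_0-3\delta_1-2\sum_{i\ge2}\delta_i .$$
Second, attach a general pencil of plane cubics, at a base point, to a fixed smooth pointed curve of genus $g-1$. The resulting curve $P$ in $\Delta_1$ has
$$\lambda\cdot P=1,\qquad\delta_0\cdot P=12,\qquad\delta_1\cdot P=-1,\qquad\delta_i\cdot P=0\quad(i\ge2).$$
Consequently
$$\left(K_{\overline M_g}+\tfrac12\Delta_0\right)\cdot P=-2=\Delta_1\cdot P.\tag{3}$$

**Lemma 5.** *The form $\omega$ vanishes to order at least $k$ along every prime divisor $B$ over $\Delta_1$.*

*Proof.* Write $\operatorname{div}\omega=mB+Z$, where $Z$ is effective and does not contain $B$. The curves $P$ sweep out a dense subset of $\Delta_1$. So we can choose $P$, and an irreducible curve $\Gamma\subset B$ mapping onto its image, with $\Gamma\not\subset Z$.

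Each stable curve in $P$ has exactly one tail node $e$. At every point of $\Gamma$, the set $\pi^{-1}(\Delta_1)$ is therefore locally the image of one hyperplane $u_e=0$. So $\Gamma$ meets no component of $\pi^{-1}(\Delta_1)$ other than $B$. As $\pi$ is unramified along $B$, we get $B\cdot\Gamma=\pi^*\Delta_1\cdot\Gamma$.

By Lemma 2, the ramification divisor $R$ of $\pi$ satisfies $0\le R\le\frac12\pi^*\Delta_0$. Also $\Gamma\not\subset\pi^{-1}(\Delta_0)$. The ramification formula and (3) give
$$K_{\overline S_g}\cdot\Gamma\ \le\ \pi^*\!\left(K_{\overline M_g}+\tfrac12\Delta_0\right)\cdot\Gamma\ =\ B\cdot\Gamma\ <\ 0 .$$
Since $Z\cdot\Gamma\ge0$, we obtain $m\,B\cdot\Gamma\le k\,K_{\overline S_g}\cdot\Gamma\le k\,B\cdot\Gamma$. Hence $m\ge k$. ∎

*Proof of Theorem A.* Take a chart $U/G$ of $\overline S_g$, where $U$ is a small invariant ball in $W$, and put $n=3g-3$. The group $G$ acts freely outside a set of codimension at least $2$. By Hartogs' theorem, $\omega$ pulls back to
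$$f\,(dw_1\wedge\dots\wedge dw_n)^k$$
in any linear coordinates $w_i$, with $f$ holomorphic on $U$. By Lemma 5, $u_e^k$ divides $f$ for every tail node $e$.

Let $\widetilde U\subset\widetilde S_g$ be the preimage of $U/G$. It suffices to prove $\operatorname{ord}_F\omega\ge0$ for every prime divisor $F\subset\widetilde U$.

Let $N$ be the normalisation of the main component of $\widetilde U\times_{U/G}U$. Then $N/G=\widetilde U$, and the map $N\to U$ is equivariant. Choose a prime divisor $F'\subset N$ over $F$. The stabiliser of a general point of $F'$ is cyclic, say of order $r$. There are a generator $\gamma$ and local coordinates $s,y_2,\dots,y_n$ at that point with
$$F'=\{s=0\},\qquad\gamma^*s=\mathbf e(1/r)\,s,\qquad\gamma^*y_j=y_j .$$
The functions $s^r,y_2,\dots,y_n$ are local coordinates on $\widetilde U$, so
$$\operatorname{ord}_{F'}\omega=r\operatorname{ord}_F\omega+k(r-1).\tag{4}$$
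If $r=1$ we are done, because the form on $N$ is pulled back from a holomorphic form on $U$.

Let $r>1$. Choose the $w_i$ to be eigenvectors of $\gamma$, with exponents $x_i$. Comparing power series shows that $s^{rx_i}$ divides $w_i$ on $N$. It therefore also divides $s\,\partial w_i/\partial s$ and each $\partial w_i/\partial y_j$. So $dw_1\wedge\dots\wedge dw_n$ has order at least $r\operatorname{age}(\gamma)-1$ along $F'$. With (4), this gives
$$\operatorname{ord}_F\omega\ \ge\ \tfrac1r\operatorname{ord}_{F'}f+k\left(\operatorname{age}(\gamma)-1\right).$$

If $\operatorname{age}(\gamma)\ge1$, the right side is nonnegative. Otherwise $\gamma$ is represented by a tail rotation, by Proposition 3. Then its age is $2/3$, and $s^{r/3}$ divides $u_e$ for the corresponding tail node. Since $u_e^k$ divides $f$, the right side is at least $k/3-k/3=0$.

Thus $\omega$ is holomorphic on $\widetilde S_g$. Conversely, a form on $\widetilde S_g$ gives a form on $\overline S_g^{\rm reg}$, because the resolution is an isomorphism outside a subset of $\overline S_g$ of codimension at least $2$. ∎

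**Remark.** Take $V=V_C$, $A=\operatorname{Aut}C$ and $\pi=\mathrm{id}$. Then $u_e=t_e^2$ at tail nodes and $u_e=t_e$ elsewhere, and Sections 3 and 4 apply unchanged. So the argument also reproves the Harris–Mumford extension theorem for $\overline M_g$.

## 5. Proofs of Theorems B and C

We use two general facts about a finite group $G\subset\mathrm{GL}(W)$ without reflections. The quotient $W/G$ is canonical at $0$ if and only if $G$ has no junior element (the Reid–Tai criterion [R, T]). It is smooth at $0$ if and only if $G$ is trivial (the Chevalley–Shephard–Todd theorem).

*Proof of Theorem B.* Suppose $[\xi]$ is non-canonical. By Proposition 3, some automorphism of $\xi$ acts on a smooth tail $E$ with order $3$ or $6$. So $j(E)=0$. This automorphism preserves the $2$-torsion line bundle $L|_E$, and it permutes the three nontrivial $2$-torsion line bundles cyclically. Hence $L|_E$ is trivial.

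Conversely, let $E$ be a smooth tail with $j(E)=0$ and $L|_E$ trivial, and let $e$ be its node. By (S3), the automorphism of $C$ that acts on $E$ with $\zeta=\rho$ and is the identity elsewhere has a lift $\gamma$. This lift multiplies $z_E$ and $u_e$ by $\rho^2$. By (1), it multiplies the other coordinates by $\pm1$. So $\gamma^2$ has age $2/3$, and $[\xi]$ is non-canonical. ∎

*Proof of Theorem C.* The point is smooth if and only if $A=H$. Equivalently, $A$ and $H$ have the same image in $\operatorname{Aut}C$, and $A_0\subset H$.

Recall that $H=\prod_e\mu_{r_e}$. For a tail node $e$, a generator of $\mu_{r_e}$ acts on $V_C$ by changing the sign of $t_e$ alone, as does the tail involution. The other factors act trivially on $V_C$. So the image of $H$ is the group generated by all tail involutions. Equality of the two images is therefore the second condition of the theorem.

The group $H\cap A_0$ consists of all sign changes of the $\tau_e$ at separating nodes. By (S2), $A_0\subset H$ holds if and only if every assignment of signs agrees at the two ends of each nonseparating edge of $\Sigma$. This means that every nonseparating edge is a loop, which is the first condition. ∎
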